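\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Equation}{}[section]
\newtheorem{theorem}[Equation]{Theorem}
\newtheorem{proposition}[Equation]{Proposition}
\newtheorem{lemma}[Equation]{Lemma}
\newtheorem{definition}[Equation]{Definition}
\newtheorem{example}[Equation]{Example}
\newtheorem{remarks}[Equation]{Remarks}

\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\ad{\operatorname{ad}}
\def\Spin{\operatorname{Spin}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\fg{{\mathfrak g}}
\def\so{{\mathfrak{so}}}
\def\what{\widehat}
\def\pa{\partial}
\def\ep{\epsilon}

\begin{document}

\title[Extremal odd dimensional spheres]
{Leafwise curvature, the Yang-Mills flow, and extremal odd dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC (2020) 53C21, 53C24, 53C27, 53C12, 58J30.}

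\begin{abstract}
Goette and Semmelmann proved that a metric with non-negative curvature operator, on a closed manifold of non-zero Euler characteristic, cannot be enlarged so as to raise its scalar curvature. The corresponding question for odd dimensional spheres has been open. We answer it for all strictly $1/3$-pinched metrics in dimension three, and for all metrics with $2/5$-pinched curvature operator in every odd dimension. We also determine the extremal left invariant metrics on the three-sphere: such a metric is area-extremal exactly when its sectional curvature is non-negative, and length-extremal exactly when its Ricci curvature is. There is a version for foliations. The question for arbitrary metrics with non-negative curvature operator is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the odd dimensional case of the scalar curvature comparison theorems of Llarull, \cite{Ll}, and Goette and Semmelmann, \cite{GS}. Our main result is that every metric with suitably pinched curvature operator on an odd dimensional manifold is extremal in the sense of Gromov. The pinching constant is explicit and does not deteriorate with the dimension. We also classify the extremal homogeneous three-spheres, and we give a bound for the leafwise scalar curvature of foliations which map to these spaces.

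We write $\kappa$ for scalar curvature and $R$ for the curvature operator on $2$-vectors, so that $R=1$ on the unit sphere. Let $f:N\to X$ be a smooth map of closed connected oriented Riemannian manifolds. It is \emph{area non-increasing} if $|f_*v\wedge f_*w|\leq|v\wedge w|$ for all $v,w$, and \emph{spin} if $w_2(N)=f^*w_2(X)$. Its \emph{$\what A$-degree} is $\int_N\what A(TN)f^*\omega$, where $\omega$ is a top degree form on $X$ with integral one. If $\dim N=\dim X$, this is the ordinary degree. The following notions go back to Gromov, \cite{Gr96,Gr17}.

\begin{definition}\label{extremal}
$X$ is area-extremal if, for every area non-increasing spin map $f:N\to X$ of non-zero $\what A$-degree, the inequality $\kappa_N\geq\kappa_X\circ f$ implies $\kappa_N=\kappa_X\circ f$. It is area-rigid if in addition every such $f$ is a Riemannian submersion. Length-extremal is defined in the same way, using maps with $|f_*v|\leq|v|$.
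\end{definition}

The identity map is always allowed. So on an area-rigid manifold $(X,g_0)$, a metric $g$ with $g\geq g_0$ and $\kappa(g)\geq\kappa(g_0)$ is equal to $g_0$. Llarull proved this for round spheres, and his theorem was extended as follows.

\begin{theorem}[\cite{GS}]\label{GSTh}
If $R\geq0$ and $\chi(X)\neq0$, then $X$ is area-extremal. If $R>0$ and $\dim X\geq3$ as well, then $X$ is area-rigid.
\end{theorem}

Goette and Semmelmann ask whether the hypothesis on $\chi(X)$ can be dropped. The basic case is a non-symmetric metric on an odd dimensional sphere. For the identity map, a proof in this case was given in \cite{GS}, but it contains an error when the Kervaire semi-characteristic vanishes, see \cite{Go,Li}. What survives is a mod $2$ argument for $\S^{4k+1}$. It gives nothing on $\S^{4k+3}$, and nothing for maps of even degree. Gromov notes in \cite{Gr17} that Llarull's treatment of odd dimensions appears to be confined to constant curvature. Li, Su and Wang went beyond this by using spectral flow.

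\begin{theorem}[\cite{LSW}]\label{LSWTh}
An odd dimensional closed strictly convex hypersurface of Euclidean space is area-extremal with respect to spin maps of non-zero degree.
\end{theorem}

Products of such hypersurfaces were recently treated by Lockman and Zeidler, \cite{LZ}, and by Frenck, Schick and Sch\"onlinner, \cite{FSS}. All of these proofs use the embedding, and a generic metric does not satisfy the Gauss and Codazzi equations. As far as we know, it was open even whether every metric $C^2$ close to the round metric on $\S^3$ is extremal.

For odd $n$, set
$$
\beta_3=1,\qquad\beta_n=\sqrt{\frac{n-1}{n+1}}\quad\text{for }n\geq5.
$$

\begin{theorem}\label{main}
Let $X$ be a closed connected Riemannian manifold of odd dimension $n\geq3$. Suppose that there are constants $0<\lambda\leq\Lambda<(1+2\beta_n)\lambda$ with $\lambda\leq R\leq\Lambda$ on $X$. Then $X$ is area-rigid.
\end{theorem}

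In dimension three the hypothesis says that the sectional curvature is strictly $1/3$-pinched. In all odd dimensions $\Lambda\leq\frac52\lambda$ suffices, and the permitted ratio tends to $3$ as $n\to\infty$.

For homogeneous three-spheres, no pinching is needed and the answer is complete.

\begin{theorem}\label{homog}
Let $X$ be $SU_2$ with a left invariant metric.
\begin{enumerate}
\item $X$ is area-extremal if and only if its sectional curvature is non-negative. It is area-rigid if its sectional curvature is positive.
\item $X$ is length-extremal if and only if its Ricci curvature is non-negative.
\end{enumerate}
\end{theorem}

The same constructions bound the scalar curvature of a spin foliation of a manifold which maps with non-zero degree to the product of $X$ and a compactly enlargeable manifold. See Theorem \ref{foliated}.

\begin{example}
Let $X_\ep$ be the Berger sphere obtained from the unit three-sphere by multiplying the length of the Hopf fibers by $\ep$. Then $X_\ep$ is area-extremal exactly when $\ep^2\leq4/3$, and length-extremal exactly when $\ep^2\leq2$. In particular, Gromov's two notions of extremality differ on $\S^3$.
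\end{example}

\begin{remarks}
Concerning Theorems \ref{main} and \ref{homog}:

$\bullet$ They do not settle the question of Goette and Semmelmann in full. We have no result for a general unpinched metric with $R>0$. See Section \ref{Finalnotes}.

$\bullet$ The hypothesis of Theorem \ref{main} is open in the $C^2$ topology and involves no derivatives of the curvature.

$\bullet$ We prove a more general statement, Proposition \ref{Codazzi}, which contains both Theorem \ref{main} and Theorem \ref{LSWTh}.

$\bullet$ It is also asked in \cite{GS} whether $0<2\,\mathrm{Ric}<\kappa$ implies area-extremality. In dimension three this condition means positive sectional curvature, so the answer there is yes for pinched metrics and for left invariant metrics. Sun and Dai, \cite{SD}, compare bi-invariant metrics with left invariant ones. In Theorem \ref{homog} the competing metrics are arbitrary.
\end{remarks}

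The method shares a principle with the work of Benameur and Heitsch on enlargeable foliated manifolds, \cite{BH}, on which Theorem \ref{foliated} relies. There the Lichnerowicz formula is applied leaf by leaf, so only the \emph{leafwise} curvature of the twisting bundle has to be controlled. The index formula, paired with the transverse fundamental class, still sees the whole Chern character. We apply the spectral flow form of this principle to $X\times\S^1$, foliated by the copies of $X$. The proof then has three parts: (1) a bundle on $X\times\S^1$ which is the spinor bundle on one leaf, and has strictly smaller curvature on every other leaf; (2) a proof that its Chern character is non-trivial; (3) the estimate of \cite{GS} on the exceptional leaf. Since the transverse curvature plays no role, we are free to build the bundle in (1) by a heat flow, and we use the Yang-Mills flow. Part (2) is then a consequence of (1), by a computation on $X$ itself.

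Several ingredients have earlier sources. Deforming the spin connection by Clifford multiplication is the device of \cite{LSW}, where the deformation ends at a flat connection. Correcting an almost flat connection on a pinched manifold to a flat one is due to Ruh, \cite{Ru}, and to Min-Oo and Ruh, \cite{MR}, and Min-Oo used heat flows for this purpose, \cite{MO}. Our decay estimate is a parabolic relative of the gap theorem of Bourguignon and Lawson, \cite{BL}. The new point is that the whole deformation can be kept below the sharp scalar curvature threshold.

\section{Preliminaries}\label{prelim}

Let $V$ be a Euclidean space with orthonormal basis $e_j$. We identify $\Lambda^2V$ with $\so(V)$ by $(v\wedge w)z=\langle v,z\rangle w-\langle w,z\rangle v$, and we declare the $e_j\wedge e_k$, $j<k$, to be orthonormal. Clifford multiplication satisfies $c(v)^2=-|v|^2$, and the spin representation is $\gamma(e_j\wedge e_k)=\frac12c(e_j)c(e_k)$. Each $\gamma(\omega)$ is skew-Hermitian, and
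$$
\gamma(\omega)^2=\tfrac14\bigl(c(\omega\wedge\omega)-|\omega|^2\bigr).
$$
If $X$ is spin, its spinor bundle $\cS$ has curvature $-\gamma\circ R$, and $\kappa_X=2\tr R$.

A linear map $\ell:V\to T_xX$ induces a map on $2$-vectors, also written $\ell$. By the singular value decomposition, $\ell$ is area non-increasing exactly when this induced map has norm at most one. If $\Omega$ is the curvature of a unitary connection on a bundle $E$ over $X$, put
$$
\cR(\ell,\Omega)=2\sum_a\gamma(\omega_a)\otimes\Omega(\ell\omega_a),
$$
where the $\omega_a$ form an orthonormal basis of $\Lambda^2V$. This is a Hermitian operator. For a spin manifold $N$ and a map $f:N\to X$, the Dirac operator of $N$ twisted by $f^*E$ satisfies, \cite{LM}, II.8.17,
$$
D^2=\nabla^*\nabla+\tfrac14\kappa_N+\cR(f_*,\Omega).
$$

The estimate of \cite{GS} is the case $B=R$ of the next lemma.

\begin{lemma}\label{GSest}
Suppose that $R>0$ at $x$, that $B$ is a symmetric operator on $\Lambda^2T_xX$ with $-\theta R\leq B\leq\theta R$, and that $\ell$ is area non-increasing. Then
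$$
\|\cR(\ell,-\gamma\circ B)\|\leq\tfrac{\theta}{4}\kappa_X(x).
$$
If $\theta>0$, $\dim X\geq3$ and equality holds, then $\ell^*$ is an isometric embedding.
\end{lemma}

\begin{proof}
Diagonalize $R$ and $B$ simultaneously. This gives a basis $\eta_a$ of $\Lambda^2T_xX$, not necessarily orthogonal, with $R=\sum\eta_a\otimes\eta_a$, $B=\sum\theta_a\eta_a\otimes\eta_a$ and $|\theta_a|\leq\theta$. Then
$$
\cR=-2\sum_a\theta_a\,\gamma(\ell^*\eta_a)\otimes\gamma(\eta_a).
$$
The first Bianchi identity says that $\sum\eta_a\wedge\eta_a=0$, and therefore $\sum\ell^*\eta_a\wedge\ell^*\eta_a=0$ too. For a unit vector $\psi$ we get
$$
\sum_a|(1\otimes\gamma(\eta_a))\psi|^2=\tfrac14\sum_a|\eta_a|^2=\tfrac18\kappa_X,\qquad
\sum_a|(\gamma(\ell^*\eta_a)\otimes1)\psi|^2=\tfrac14\sum_a|\ell^*\eta_a|^2\leq\tfrac18\kappa_X.
$$
The Cauchy-Schwarz inequality gives $|\langle\cR\psi,\psi\rangle|\leq\theta\kappa_X/4$.

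In case of equality, $|\ell^*\eta_a|=|\eta_a|$ for all $a$. So the non-negative operator $1-\ell\ell^*$ on $\Lambda^2T_xX$ vanishes. The product of any two singular values of $\ell^*$ is then $1$. As there are at least three of them, they are all equal to $1$.
\end{proof}

We use two forms of the principle that leafwise invertibility kills a characteristic number. The first concerns a product foliation.

\begin{theorem}[\cite{APS}, Section 7]\label{APSTh}
Let $N$ be a closed odd dimensional spin manifold, and $E$ a Hermitian bundle with unitary connection over $N\times\S^1$. Let $D_t$ be the Dirac operator of $N$ twisted by the restriction of $E$ to $N\times\{t\}$. Up to sign, the spectral flow of the loop $D_t$ equals $\int_{N\times\S^1}\what A(TN)\ch(E)$.
\end{theorem}

The second, which rests on \cite{H95,HL99}, is needed only in Section \ref{Finalnotes}. Write $\kappa_F$ for the leafwise scalar curvature of a foliation $F$, and $\cR^E_F$ for the curvature term formed from the leafwise curvature of $E$.

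\begin{theorem}[\cite{BH}, Sections 2 and 3]\label{BHTh}
Let $F$ be an even dimensional spin foliation, with Hausdorff homotopy groupoid, of a closed oriented even dimensional manifold $W$. If $\frac14\kappa_F+\cR^E_F$ is positive definite, then $\int_F\what A(TF)\ch(E)$ is zero in Haefliger cohomology. In particular, $\int_W\what A(TF)\ch(E)=0$.
\end{theorem}

Finally, let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\fg$. The Yang-Mills flow for $G$-connections over a closed manifold $X$ is $\pa_\tau A=-d_A^*\Omega$, where $\Omega$ is the curvature of $A$. We need the following standard facts, which hold in all dimensions. See \cite{DK}, 6.3, and \cite{We}.
\begin{itemize}
\item[(Y1)] Every smooth connection is the initial value of a smooth solution for a short time.
\item[(Y2)] If $|\Omega|$ is bounded on $X\times[0,T)$, where $T\leq\infty$, then so is $|\nabla^k\Omega|$ for each $k$.
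\end{itemize}
Regard $\Omega$ at each point as a linear map $\Lambda^2T_xX\to\fg$. By the second Bianchi identity and the Weitzenb\"ock formula of \cite{BL}, it satisfies
$$
\pa_\tau\Omega=-\nabla^*\nabla\Omega-\Omega\circ\mathcal W-\Omega^{\#},\qquad
\Omega^{\#}(v\wedge w)=2\sum_j[\Omega(e_j\wedge v),\Omega(e_j\wedge w)].
$$
Here $\mathcal W$ is the Weitzenb\"ock operator on $2$-forms. If $R=\sum\eta_a\otimes\eta_a$, then $\mathcal W=-\sum\ad(\eta_a)^2$. So $\mathcal W$ is monotone in $R$, and $R\geq1$ implies $\mathcal W\geq2(n-2)$.

\section{Reduction to a path of connections}\label{paths}

In this section $X$ is diffeomorphic to $\S^n$, with $n\geq3$ odd, and $\nabla$ is the spin connection on $\cS$.

\begin{definition}\label{good}
A piecewise smooth path $\nabla^t$, $t\in[-1,1]$, of unitary connections on $\cS$, with curvatures $\Omega^t$, is good if the following hold.
\begin{itemize}
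\item[(a)] $\nabla^1$ and $\nabla^{-1}$ are flat.
\item[(b)] For small $t\geq0$, $\nabla^{\pm t}_v=\nabla_v+\frac t2c(h^\pm v)$, where $h^\pm$ are symmetric endomorphisms of $TX$ with $\pm\int_X\tr h^\pm>0$.
\item[(c)] For every $x$ and every area non-increasing linear map $\ell:V\to T_xX$, the operator $\frac14\kappa_X(x)+\cR(\ell,\Omega^t)$ is non-negative when $t=0$, and positive definite when $t\neq0$.
\end{itemize}
The path is good for lengths if this holds with (c) required only for $\|\ell\|\leq1$.
\end{definition}

As $X$ is simply connected, a flat bundle over it has a global parallel frame. So some unitary automorphism of $\cS$ carries $\nabla^1$ to $\nabla^{-1}$. Reparametrize the path so that it is smooth and is constant near its ends, and glue the ends by this automorphism. The result is a Hermitian bundle $E\to X\times\S^1$ with a unitary connection, whose restrictions to the leaves $X\times\{t\}$ are the $(\cS,\nabla^t)$.

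\begin{lemma}\label{chern}
If the path is good, or good for lengths, then $\ch(E)=\rk E+\ch_{(n+1)/2}(E)$, and $\int_{X\times\S^1}\ch_{(n+1)/2}(E)=\pm1$.
\end{lemma}

\begin{proof}
The even real cohomology of $X\times\S^1$ lies in degrees $0$ and $n+1$. This gives the first claim, and also $\what A(TX)=1$. By Theorem \ref{APSTh}, it remains to compute the spectral flow of the Dirac operators $D_t$ of $X$ twisted by $(\cS,\nabla^t)$. For this we may use the original parameter. By (c) with $\ell$ the identity, $D_t$ is invertible for $t\neq0$.

Since $n$ is odd, $\cS\otimes\cS$ is the bundle of complex forms of even degree, and $D_0^2$ is the Hodge Laplacian. So the kernel of $D_0$ is spanned by the parallel unit section $u$ which corresponds to a constant function. At each point, $u$ is fixed by $\Spin_n$.

The volume element acts on $\cS$ as a scalar $\zeta$ with $\zeta^2=\pm1$. Hence $c(e_i)$ is $\pm\zeta$ times the action of $e_1\cdots e_{i-1}e_{i+1}\cdots e_n\in\Spin_n$, and so $(c(e_i)\otimes c(e_i))u=\zeta^2u$. Choosing the $e_i$ to be eigenvectors of $h^\pm$, we find for small $t\geq0$ that
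$$
D_{\pm t}u=\frac t2\sum_i\bigl(c(e_i)\otimes c(h^\pm e_i)\bigr)u=\frac{t\zeta^2}{2}(\tr h^\pm)\,u.
$$
By first order perturbation theory, the simple eigenvalue $0$ of $D_0$ continues to the eigenvalue
$$
\frac{t\zeta^2}{2\operatorname{vol}(X)}\int_X\tr h^\pm+O(t^2)
$$
of $D_{\pm t}$. By (b), it changes sign at $0$. No other eigenvalue vanishes on the loop, so the spectral flow is $\pm1$.
\end{proof}

\begin{proposition}\label{criterion}
If $X$ has a good path, then $X$ is area-extremal, and it is area-rigid if also $R>0$. If $X$ has a path which is good for lengths, then $X$ is length-extremal.
\end{proposition}

\begin{proof}
Let $f:N\to X$ be as in Definition \ref{extremal}, with $\kappa_N\geq\kappa_X\circ f$. Then $N$ is spin and odd dimensional. By Lemma \ref{chern},
$$
\int_{N\times\S^1}\what A(TN)\ch\bigl((f\times1)^*E\bigr)
$$
is, up to sign, the $\what A$-degree of $f$, so it is not zero. By Theorem \ref{APSTh}, for some $t$ the Dirac operator of $N$ twisted by $f^*(\cS,\nabla^t)$ annihilates a section $\psi\neq0$. Then
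$$
0=\int_N|\nabla\psi|^2+\tfrac14\int_N(\kappa_N-\kappa_X\circ f)|\psi|^2
+\int_N\bigl\langle\bigl(\tfrac14\kappa_X\circ f+\cR(f_*,\Omega^t)\bigr)\psi,\psi\bigr\rangle.
$$
All three integrands are non-negative, so all vanish. Thus $\psi$ is parallel, hence nowhere zero. It follows that $\kappa_N=\kappa_X\circ f$ and, by (c), that $t=0$.

Moreover, $\|\cR(f_*,-\gamma\circ R)\|\geq\frac14\kappa_X\circ f$ at every point. If $R>0$, the equality case of Lemma \ref{GSest} shows that $f$ is a Riemannian submersion.
\end{proof}

\section{Proof of Theorem \ref{main}: the pinched case}\label{pinched}

Recall that a symmetric endomorphism $h$ of $TX$ is a Codazzi tensor if $(\nabla_vh)w=(\nabla_wh)v$ for all $v,w$. Write $\Lambda^2h$ for the operator $v\wedge w\mapsto hv\wedge hw$, and $\beta$ for $\beta_n$.

\begin{proposition}\label{Codazzi}
Let $X$ be closed and connected, of odd dimension $n\geq3$, with $R\geq1$. Suppose that there is a positive definite Codazzi tensor $h$ with $\|R-\Lambda^2h\|<\beta$ at every point. Then the universal cover of $X$ has a good path, and $X$ is area-rigid.
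\end{proposition}

To deduce Theorem \ref{main}, rescale so that $\lambda=1$, and take $h=\sqrt{(1+\Lambda)/2}\cdot\mathrm{Id}$. Then $\|R-\Lambda^2h\|\leq(\Lambda-1)/2<\beta$. For a strictly convex hypersurface, rescale and take $h$ to be the shape operator, for which $R=\Lambda^2h$.

The manifold $X$ is orientable by Synge's theorem, and its universal cover $\widetilde X$ is diffeomorphic to a sphere by \cite{Ha82,BW}. A map $f:N\to X$ lifts to the finite cover $N\times_X\widetilde X$ of $N$. The lift is spin if $f$ is, and the $\what A$-degrees of its components add up to that of $f$. Each component covers $N$, so the conclusions of Definition \ref{extremal} descend from any one of them. We may therefore assume that $X$ is simply connected.

The bound on the curvature along the flow depends on using a small structure group. Let $\fg$ be the span of the operators $\frac12c(e_j)c(e_k)$, $j<k$, and $\frac12c(e_j)$ on the spinor module of $\R^n$. If $n\geq5$, the usual isomorphism between the Clifford algebra of $\R^n$ and the even Clifford algebra of $\R^{n+1}$ identifies $\fg$ with $\so(n+1)$. If $n=3$, then $c(e_1)=\pm c(e_2)c(e_3)$, and so $\fg=\gamma(\so(3))$. Thus $\fg\simeq\so(m)$, where
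$$
m=3\ \text{ if }n=3,\qquad m=n+1\ \text{ if }n\geq5,\qquad\text{and}\qquad\beta^2=\binom n2\Big/\binom m2.
$$
Give $\fg$ the inner product of $\so(m)$. Then $\gamma:\Lambda^2\R^n\to\fg$ is an isometric embedding, and any orthonormal basis $Z_b$ of $\fg$ satisfies $-\sum Z_b^2=\frac14\binom m2$. Let $G$ be the image of $\Spin_m$. It contains the image of $\Spin_n$, so $\cS$ is associated to a principal $G$-bundle. For a $G$-connection with curvature $\Omega$, set
$$
b(\Omega)=\max_{x\in X}\ \bigl\|\Omega:\Lambda^2T_xX\to\fg\bigr\|,
$$
where the norm is the operator norm.

\begin{lemma}\label{small}
If $b(\Omega)<\beta$ and $\ell$ is area non-increasing, then $\|\cR(\ell,\Omega)\|<\frac14\kappa_X$.
\end{lemma}

\begin{proof}
Write $b=b(\Omega)$, and let $T:\fg\to\Lambda^2V$ be the adjoint of $\Omega\circ\ell$. Then $\|T\|\leq b$, and
$$
\cR(\ell,\Omega)=2\sum_b\gamma(TZ_b)\otimes Z_b.
$$
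The image of $T$ lies in $\Lambda^2V_0$, where $V_0=\ell^*(T_xX)$ has dimension at most $n$. For a unit vector $\psi$, the quadratic form $q(\omega)=|(\gamma(\omega)\otimes1)\psi|^2$ on $\Lambda^2V_0$ is non-negative, and its trace is at most $\frac14\binom n2$. Hence $\sum q(TZ_b)\leq\frac14b^2\binom n2$. By the Cauchy-Schwarz inequality,
$$
|\langle\cR\psi,\psi\rangle|\leq\frac b2\sqrt{\binom n2\binom m2}=\frac b\beta\cdot\frac{n(n-1)}4.
$$
Since $R\geq1$, we have $\kappa_X\geq n(n-1)$.
\end{proof}

The next lemma shows that the Yang-Mills flow preserves this condition.

\begin{lemma}\label{flow}
Any $G$-connection $A_0$ with $b(\Omega)<\beta$ can be joined to a flat connection by a piecewise smooth path of $G$-connections along which $b(\Omega)<\beta$.
\end{lemma}

\begin{proof}
Let $A_\tau$ be a solution of the Yang-Mills flow starting at $A_0$, with maximal interval of existence $[0,T)$, and put $b(\tau)=b(\Omega_\tau)$. Thus $b(\tau)$ is the maximum of $\langle\Omega_\tau\alpha,Z\rangle$ over all points $x$ and all unit vectors $\alpha\in\Lambda^2T_xX$ and $Z\in\fg_x$. We estimate the three terms of the evolution equation at a triple $(x,\alpha,Z)$ where the maximum is attained.

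Extend $\alpha$ and $Z$ by parallel transport along the geodesics from $x$. The function $\langle\Omega\alpha,Z\rangle$ is then maximal at $x$, so
$$
\langle(\nabla^*\nabla\Omega)\alpha,Z\rangle\geq0.
$$
Maximality in $\alpha$ gives $\Omega^*Z=b\alpha$. Therefore
$$
\langle\Omega\mathcal W\alpha,Z\rangle=b\langle\mathcal W\alpha,\alpha\rangle\geq2(n-2)b.
$$
For the last term, let $\omega_a$ be an orthonormal basis of $\Lambda^2T_xX$. Then $\Omega^{\#}\alpha=\sum_a[\Omega\omega_a,\Omega[\alpha,\omega_a]]$, as one checks on $\alpha=e_j\wedge e_k$. In terms of the Hilbert-Schmidt inner product,
$$
|\langle\Omega^{\#}\alpha,Z\rangle|=|\langle\ad Z\circ\Omega,\,\Omega\circ\ad\alpha\rangle_{HS}|
\leq b^2\,\|\ad Z\|_{HS}\|\ad\alpha\|_{HS}=2\sqrt{(m-2)(n-2)}\;b^2.
$$
Here we used that $\|\ad Y\|_{HS}^2=2(k-2)|Y|^2$ on $\so(k)$.

Now $(m-2)/(n-2)\leq\beta^{-2}$. This is an equality for $n=3$, and for $n\geq5$ it reads $(n-1)^2\leq(n+1)(n-2)$. By Hamilton's lemma on derivatives of maxima, \cite{Ha86}, Section 3, the Lipschitz function $b$ satisfies
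$$
b'\leq-2(n-2)\,b\,(1-b/\beta)
$$
in the sense of upper forward derivatives. As $b(0)<\beta$, we get $b(\tau)\leq b(0)e^{-\delta\tau}$, where $\delta=2(n-2)(1-b(0)/\beta)>0$.

By (Y2), all covariant derivatives of $\Omega$ are bounded on $[0,T)$. For any tensor $\Phi$, the Landau inequality along geodesics gives $\|\nabla\Phi\|_\infty^2\leq C\|\Phi\|_\infty\|\nabla^2\Phi\|_\infty$, with $C$ independent of the connection. By induction, each $\nabla^k\Omega$ decays exponentially in $\tau$, and so does each covariant derivative of $\pa_\tau A$.

The $k$-th derivative of $\pa_\tau A$ with respect to $A_0$ can be expressed through its derivatives with respect to $A_\tau$ and the derivatives of $A_\tau-A_0$ of order less than $k$. A second induction therefore shows that $A_\tau$ converges in $C^\infty$ as $\tau\to T$. By (Y1), $T=\infty$, and so the limit $A_\infty$ is flat.

For large $\tau_1$, the curvature is as small as we wish along the straight segment from $A_{\tau_1}$ to $A_\infty$. The required path follows the flow up to time $\tau_1$, and then this segment.
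\end{proof}

\medskip
\noindent
{\bf Proof of Proposition \ref{Codazzi}.}
For $s\in[-1,1]$, consider the $G$-connection
$$
\nabla^{(s)}_v=\nabla_v+\frac s2\,c(hv).
$$
We have $[c(v),c(w)]=4\gamma(v\wedge w)$, and $h$ is a Codazzi tensor. So the curvature of $\nabla^{(s)}$ is $-\gamma\circ B_s$, where
$$
B_s=R-s^2\Lambda^2h.
$$
Since $\beta\leq1\leq R$, the hypothesis gives $0<\Lambda^2h<2R$. Thus $-R<B_s<R$ for $s\neq0$. By Lemma \ref{GSest}, condition (c) of Definition \ref{good} holds along this arc.

At $s=\pm1$ the curvature satisfies $b(\Omega)=\max\|R-\Lambda^2h\|<\beta$. By Lemma \ref{flow}, we can prolong the arc at both ends until it reaches flat connections. By Lemma \ref{small}, condition (c) holds along the two prolongations.

After rescaling the parameter, condition (b) holds with $h^\pm$ a positive multiple of $\pm h$. The path is good, and Proposition \ref{criterion} finishes the proof. \qed

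\section{Proof of Theorem \ref{homog}: the homogeneous case}\label{homogeneous}

Here the path can be written down. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. By \cite{Mi}, there is a left invariant orthonormal frame with $[e_j,e_k]=p_ie_i$ and all $p_i>0$. Define $q_i$ by $p_i=q_j+q_k$, and put
$$
\eta_i=e_j\wedge e_k,\qquad\sigma=q_1q_2+q_2q_3+q_3q_1.
$$
For $a\in\R^3$, let $\nabla^a$ be the left invariant metric connection whose connection form in this frame sends $e_i$ to $a_i\eta_i$. We use the same symbol for its lift to $\cS$. Since $[\eta_j,\eta_k]=\eta_i$, the curvature of the lift is $-\gamma\circ B(a)$, where
$$
B(a)\eta_i=B_i(a)\eta_i,\qquad B_i(a)=p_ia_i-a_ja_k.
$$
The Levi-Civita connection corresponds to $a=q$. So the eigenvalues $K_i$ of $R$, the eigenvalues $r_i$ of the Ricci tensor, and the scalar curvature are
$$
K_i=\sigma-2q_jq_k,\qquad r_i=K_j+K_k=2q_jq_k,\qquad\kappa_X=2\sigma.
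$$
Choose the spinor module so that $\gamma(\eta_i)=\frac12c(e_i)$. Then $\nabla^a_v=\nabla_v+\frac12c(hv)$, where $h$ is diagonal with entries $a_i-q_i$.

\begin{lemma}\label{three}
Let $\dim X=3$, let $B$ be symmetric on $\Lambda^2T_xX$ with eigenvalues $B_i$, and let $\ell:V\to T_xX$ be linear. Then $\cR(\ell,-\gamma\circ B)\geq-\frac12\tr B$ in each of the following cases:
\begin{enumerate}
\item $\ell$ is area non-increasing and all $B_i\geq0$;
\item $\|\ell\|\leq1$ and all $B_j+B_k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension three there is an orthonormal basis $x_i$ of $T_xX$ such that the $\xi_i=x_j\wedge x_k$ are eigenvectors of $B$. Then $\cR=-2\sum B_i\,\gamma(\ell^*\xi_i)\otimes\gamma(\xi_i)$. In case (1), $\xi_i$ and $\ell^*\xi_i$ are decomposable and have length at most one. So $\gamma(\xi_i)$ and $\gamma(\ell^*\xi_i)$ have norm at most $\frac12$, and the claim follows.

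In case (2), enlarge $V$ if necessary so that $\dim V\geq3$. With the singular vectors of $\ell$ held fixed, $\cR$ is an affine function of each singular value separately. It is therefore a convex combination of the operators obtained by replacing the three singular values by $\pm1$. So we may assume that the vectors $u_i=\ell^*x_i$ are orthonormal. In that case
$$
\cR=-\tfrac12\sum_iB_iJ_i,\qquad J_i=c(u_j)c(u_k)\otimes c(x_j)c(x_k).
$$
The $J_i$ are commuting Hermitian involutions with $J_1J_2=J_3$. Hence each eigenvalue of $\sum B_iJ_i$ is either $\tr B$ or one of the numbers $\tr B-2(B_j+B_k)$.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{homog}.}
Suppose that the Ricci curvature is non-negative. The $q_i$ have non-negative pairwise products and positive pairwise sums. So all of them are non-negative, at most one is zero, and $\sigma>0$.

The connection $\nabla^a$ is flat for $a=0$, and also for the vector $a^+$ with entries
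$$
a^+_i=\sqrt{p_jp_k}=\sqrt{q_i^2+\sigma}>q_i.
$$
Put $d^+=a^+-q$ and $d^-=-q$. For $t\in[0,1]$, let $\nabla^{\pm t}$ be the connection with $a=q+td^\pm$. Conditions (a) and (b) of Definition \ref{good} hold.

Let $d$ be either of $d^\pm$, so that $d_jd_k\geq0$. The function $B_i(q+td)$ is a quadratic polynomial in $t$ with leading coefficient $-d_jd_k$. It equals $K_i$ at $t=0$ and vanishes at $t=1$. Hence
$$
B_i(q+td)=(1-t)K_i+t(1-t)d_jd_k.
$$
The coefficient of $t$ in $\tr B(q+td)$ is $\sum d_i(p_i-q_j-q_k)=0$. Since this trace vanishes at $t=1$,
$$
\tr B(q+td)=(1-t^2)\,\kappa_X/2.
$$
As $K_j+K_k\geq0$, case (2) of Lemma \ref{three} applies along the whole path, and gives
$$
\tfrac14\kappa_X+\cR(\ell,\Omega^{\pm t})\geq\tfrac14t^2\kappa_X.
$$
So the path is good for lengths. If all $K_i\geq0$, case (1) gives the same inequality for area non-increasing $\ell$, and the path is good. Proposition \ref{criterion} now yields the extremality and rigidity statements.

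For the converses, consider a variation $\dot g$ through left invariant metrics. The scalar curvature stays constant on $X$, so the divergence terms in its first variation vanish, and $\dot\kappa=-\langle\mathrm{Ric},\dot g\rangle$.

If $r_i<0$, multiply the length of $e_i$ by $e^s$. For small $s>0$ this enlarges the metric and raises $\kappa$, so $X$ is not length-extremal. If $K_i<0$, multiply the length of $e_i$ by $e^{-s}$, and the lengths of $e_j$ and $e_k$ by $e^s$. No area decreases, while
$$
\dot\kappa=-2(r_j+r_k-r_i)=-4K_i>0.
$$
So $X$ is not area-extremal. \qed

\section{Final notes}\label{Finalnotes}

\noindent{\bf The Berger spheres.}
For $X_\ep$ we have $p=(2\ep,2/\ep,2/\ep)$ and $q=(2/\ep-\ep,\ep,\ep)$. Thus
$$
K_1=4-3\ep^2,\qquad K_2=K_3=\ep^2,\qquad r_1=2\ep^2,\qquad r_2=r_3=4-2\ep^2.
$$
This gives the ranges stated in the introduction.

\medskip
\noindent{\bf Foliations.}
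Lemmas \ref{GSest}, \ref{small} and \ref{three} hold for any Euclidean space $V$, in particular for the tangent space of a leaf. So the bundle $E$ can be combined with the almost flat bundles used in \cite{BH}. Recall that a closed manifold $Y$ is compactly enlargeable if it has finite oriented covers which map to the unit sphere of the same dimension with non-zero degree and arbitrarily small Lipschitz constant.

\begin{theorem}\label{foliated}
Let $X$ be as in Theorem \ref{main}, or a left invariant three-sphere of non-negative sectional curvature. Let $Y$ be a point or a compactly enlargeable oriented manifold. Let $F$ be a spin foliation with Hausdorff homotopy groupoid on a closed oriented manifold $M$, with a metric along its leaves. Suppose that $f=(f_X,f_Y):M\to X\times Y$ has non-zero degree, and that $f_X$ is area non-increasing on the leaves. Then $\kappa_F\leq\kappa_X\circ f_X$ at some point of $M$.
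\end{theorem}

\begin{proof}
Suppose that $\kappa_F>\kappa_X\circ f_X$ everywhere. Passing to finite covers, we may assume that $X$ is simply connected. We may also multiply both $M$ and $Y$ by circles, each taken either tangent or transverse to the leaves. In this way we arrange that $F$ has even dimension, and that $Y$ has positive even dimension.

Let $E\to X\times\S^1$ be the bundle associated to a good path. By enlargeability, there are a finite cover $\what Y$ and a Hermitian bundle $H\to\what Y$, with curvature as small as we wish, for which $\ch(H)-\rk H$ is a non-zero class of top degree. See \cite{LM}, IV.5. Let $\what M=M\times_Y\what Y$. Foliate $W=\what M\times\S^1$ by the lifted leaves in the slices $\what M\times\{t\}$, and pull $E$ and $H$ back to $W$.

By (c) and the compactness of $M\times\S^1$, both $\frac14\kappa_F$ and $\frac14\kappa_F+\cR^E_F$ have a positive lower bound which does not depend on the cover. So if the curvature of $H$ is small enough, Theorem \ref{BHTh} applies to each of the bundles $\C$, $E$, $H$ and $E\otimes H$. A linear combination of the four identities gives
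$$
\int_W\what A(TF)\,\bigl(\ch(E)-\rk E\bigr)\bigl(\ch(H)-\rk H\bigr)=0.
$$
By Lemma \ref{chern}, the product of the last two factors is pulled back from a non-zero top degree class on $X\times\what Y\times\S^1$. The integral is therefore a non-zero multiple of the degree of $f$, which is a contradiction.
\end{proof}

The bound is attained when $M=X\times Y$ is foliated by the copies of $X$. For maps to the round sphere, see Su, Wang and Zhang, \cite{SWZ}.

\medskip
\noindent{\bf What remains open.}
By Proposition \ref{criterion}, the question of Goette and Semmelmann would have a positive answer for $R>0$ if every such metric on an odd dimensional sphere had a good path. We do not know whether this is so, even in dimension three. The arc $\nabla+\frac s2c(\cdot)$ satisfies (b) and (c) for small $s$ whenever $R>0$, so the only difficulty is in closing it up. Condition (c) compares the curvature of the path with $\kappa_X$ point by point, while Lemma \ref{flow} controls only its maximum over $X$. This is where the pinching is used. We have no reason to believe that the constants in Theorem \ref{main} are optimal.

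\end{document}
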